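\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A pathwise proof of the scaling limits of\\ discrete Hamiltonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two scaling limits of Barboni, Grazzi and Zanella, which state that discrete Hamiltonian dynamics converge to randomized Hamiltonian dynamics on fine lattices and on constrained hypercubes. Both follow from one pathwise estimate, based on the law of large numbers for the Poisson process and Gronwall's inequality. On the hypercube, the balancing identity shows that the jump rates are values of a single function which is regular up to the boundary. As a result, we need neither a convergence theorem for Markov generators nor a bound on the probability of approaching the boundary. The proof also removes the stationarity and moment assumptions, and gives almost sure convergence under a coupling.
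\end{abstract}

\section{Introduction}

\subsection{Hamiltonian dynamics in continuous and discrete spaces}

Randomized Hamiltonian Monte Carlo \cite{BS} samples a density $\pi\propto e^{-U}$ on $\R^d$ by attaching to the position $z$ a momentum $p$ with density $\rho$. The pair follows the equations
\[
\dot z=v(p),\qquad \dot p=-\nabla U(z),\qquad\text{where } v:=-\nabla\log\rho,
\]
and the momentum is redrawn from $\rho$ at the times of a Poisson process.

Barboni, Grazzi and Zanella \cite{BGZ} introduced a counterpart for finite state spaces, in which the position jumps along the edges of a graph while the momentum remains a continuous variable. Their main results are two scaling limits. The first \cite[Theorem~5.2]{BGZ} concerns a lattice of mesh $1/n$, and the second \cite[Theorem~6.3]{BGZ} a constrained target on $\{0,1\}^{3m}$. When time is accelerated by $n$ or $m$, each process converges to a Hamiltonian flow with refreshments. The second theorem exhibits ballistic motion for a target on which local reversible chains need at least order $m^2$ steps to mix.

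\subsection{Overview of the paper}

Our aim is to prove both theorems by one elementary argument. In Section~\ref{sec:dynamics} we consider a nearest-neighbour walk driven by a momentum, and show that it follows a differential equation whenever its rates have a first-order expansion (Proposition~\ref{prop:fluid}). We then check this expansion on the lattice (Theorem~\ref{thm:lattice}) and on the hypercube (Theorem~\ref{thm:cube}). Each check is one application of Taylor's formula. The two theorems contain those of \cite{BGZ}, and no result of that paper is used in the proofs.

\subsection{Comparison with previous proofs}

\subsubsection{Proofs based on generators}

The only earlier proofs of the two theorems that we know are those in \cite{BGZ}. They establish convergence of the generators away from the boundary and apply \cite[Chapter~4, Corollary~8.7]{EK}. A separate probabilistic estimate must then show that the process avoids the excluded region. On the lattice, this is done by counting jumps in stationarity. On the hypercube, the expansion of the generator has a remainder of order $1/(mz(1-z))$, where $z$ is the fraction of free bits equal to one. Boundary layers of width $m^{2/3}$ are therefore removed, and the jumps made next to them are counted, again in stationarity.

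None of these steps is needed here. On the lattice, a process that stays close to a bounded limit path cannot reach the receding boundary. On the hypercube, the singularity of the remainder is only apparent, as we show in Section~\ref{sec:cube}. This observation is the main new ingredient. The formulas for the rates in both examples already appear in \cite{BGZ}, and we derive them again for completeness.

\subsubsection{Proofs based on fluid limits}

The method behind Proposition~\ref{prop:fluid} is due to Kurtz \cite{Kurtz}: represent the jumps by time-changed Poisson processes and apply Gronwall's inequality. See \cite[Chapter~11]{EK}, and \cite{DN} for a survey which includes localization around the limit path. For processes with a continuous component, fluid limits are proved in \cite{PTW} and the time-change representation is described in \cite{AET}. Giving a sampler and its limit the same refreshments is also a known device; see, e.g., \cite{ABKR}. We adapt these ideas and give the argument in full.

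\section{Discrete Hamiltonian dynamics: a pathwise approach}\label{sec:dynamics}

\subsection{The dynamics}

Let $\bar Q$ be a reversible Markov generator on a finite set $\sX$, and let each of its transitions carry a direction $\sigma_{x,y}=-\sigma_{y,x}\in\R^d$. Write $u_+=\max(u,0)$. The \emph{discrete Hamiltonian dynamics} of \cite{BGZ} are the piecewise deterministic Markov process \cite{Davis} $(X_t,V_t)$ on $\sX\times\R^d$ which evolves as follows from a state $(x,p)$. The position jumps to $y\neq x$ at rate $\bar Q_{x,y}\langle\sigma_{x,y},v(p)\rangle_+$. The momentum has derivative $\sum_{y\ne x}\bar Q_{x,y}\sigma_{x,y}$, and is redrawn from $\rho$ at a constant rate, called the refreshment rate.

In both examples $\bar Q$ is built from a \emph{balancing function} \cite{Zanella}, that is, a function $G\colon(0,\infty)\to[0,\infty)$ with
\begin{equation}\label{eq:balance}
G(t)=t\,G(1/t),\qquad t>0.
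\end{equation}
We fix $\gamma\geq0$ and make the following assumption throughout.

\begin{asmp}\label{ass:common}
The function $\log\rho$ is $\sC^2$ with bounded second derivatives, so that $v$ is Lipschitz. The function $G$ is $\sC^2$, and $G$, $G'$ and $G''$ are bounded.
\end{asmp}

\subsection{A common form for the rescaled processes}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $\|\cdot\|$ denote the $\ell^1$ norm. For each $n$, take a finite set $D_n\subset n^{-1}\Z^d$ and functions $a^\pm_{n,i}\colon D_n\to[0,\infty)$, $1\le i\le d$, such that $a^\pm_{n,i}(z)=0$ when $z\pm e_i/n\notin D_n$. Both rescaled processes will be of the form $Y^{(n)}=(Z^{(n)},P^{(n)})$, where, from a state $(z,p)\in D_n\times\R^d$:
\begin{enumerate}
\item[(i)] the position jumps by $\pm e_i/n$ at rate $n\lambda^\pm_{n,i}(z,p)$, with $\lambda^\pm_{n,i}(z,p):=a^\pm_{n,i}(z)\,(\pm v_i(p))_+$;
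\item[(ii)] the $i$-th coordinate of the momentum has derivative $n\big(a^+_{n,i}(z)-a^-_{n,i}(z)\big)$;
\item[(iii)] the momentum is redrawn from $\rho$ at rate $\gamma$.
\end{enumerate}

To describe the limit, let $h\colon\R^d\to\R$ be bounded and Lipschitz, and let $F\colon\R^d\to\R^d$ be Lipschitz. The vector field
\[
b(z,p):=\big(h(z)v(p),\,F(z)\big)
\]
is locally Lipschitz with linear growth, so its flow is defined for all times. Let $Y=(Z,P)$ be the process which follows this flow and is refreshed as in (iii). On test functions $f\in\sC_c^\infty$, its generator is
\begin{equation}\label{eq:generator}
\sL f(z,p)=h(z)\langle v(p),\nabla_zf\rangle+\langle F(z),\nabla_pf\rangle+\gamma\int\big(f(z,p')-f(z,p)\big)\rho(p')\dd p'.
\end{equation}

\subsection{Convergence}

\begin{prop}\label{prop:fluid}
Suppose that, for each $i$ and uniformly over $z\in D_n$ in any bounded set,
\begin{equation}\label{eq:rates}
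a^\pm_{n,i}(z)-h(z)\to0,\qquad n\big(a^+_{n,i}(z)-a^-_{n,i}(z)\big)-F_i(z)\to0 .
\end{equation}
If $Y^{(n)}_0\to Y_0$ in distribution, then the processes can be coupled so that, almost surely,
\[
\sup_{t\le T}\|Y^{(n)}_t-Y_t\|\to0\qquad\text{for every }T>0.
\]
In particular, $Y^{(n)}\to Y$ weakly in the Skorokhod topology.
\end{prop}

\begin{proof}
We first construct the coupling. By Skorokhod's representation theorem, we may assume that $Y^{(n)}_0\to Y_0$ almost surely. Independently, draw one sequence of refreshment times and values, to be shared by $Y$ and all the $Y^{(n)}$, and $2d$ independent unit-rate Poisson processes $N_i^\pm$. Let $P^{(n)}$ follow (ii) and (iii), and let
\begin{equation}\label{eq:timechange}
Z^{(n)}_t=Z^{(n)}_0+\sum_{i,\pm}\pm\frac{e_i}{n}\,N_i^\pm\Big(n\int_0^t\lambda^\pm_{n,i}(Y^{(n)}_s)\dd s\Big).
\end{equation}
This equation is solved from one event to the next. At each event, by lack of memory, the distances from the arguments of the $N_i^\pm$ to their next points are independent standard exponentials, independent of the past. Hence the jumps have the rates in (i). There is no explosion, because $D_n$ is finite and the momentum is therefore bounded on bounded time intervals. By the law of large numbers and the monotonicity of $N_i^\pm$, almost surely
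\begin{equation}\label{eq:lln}
\Delta_n(A):=\sum_{i,\pm}\,\sup_{u\le A}\big|n^{-1}N_i^\pm(nu)-u\big|\to0\qquad\text{for every }A>0.
\end{equation}

The rest of the proof is deterministic. Fix $T$ and an outcome for which these almost sure statements hold. Constants may depend on both, but not on $n$. Let $K\subset\R^{2d}$ be the closed ball of radius $1+\sup_{t\le T}\|Y_t\|$ about the origin, and let $L$ be a Lipschitz constant of $b$ on $K$. The drift of $Y^{(n)}$ between refreshments is
\[
b_n:=\Big(\big(\lambda^+_{n,i}-\lambda^-_{n,i}\big)_{i\le d},\ \big(n(a^+_{n,i}-a^-_{n,i})\big)_{i\le d}\Big).
\]
By \eqref{eq:rates} and the identity $u_+-(-u)_+=u$, on $K\cap(D_n\times\R^d)$ we have $\|b_n-b\|\le\eta_n$ with $\eta_n\to0$, and $\lambda^\pm_{n,i}\le\Lambda$ for a constant $\Lambda$.

Set $\delta_n(t):=\|Y^{(n)}_t-Y_t\|$ and $\tau_n:=\inf\{t:\delta_n(t)\ge1\}$. If $t\le\min(T,\tau_n)$, then $Y^{(n)}_s\in K$ for all $s<t$, and
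\begin{align*}
\delta_n(t)&\le\delta_n(0)+\Delta_n(\Lambda T)+\int_0^t\|b_n(Y^{(n)}_s)-b(Y_s)\|\dd s\\
&\le\delta_n(0)+\Delta_n(\Lambda T)+\eta_nT+L\int_0^t\delta_n(s)\dd s .
\end{align*}
To obtain the first line for the position, replace each $n^{-1}N_i^\pm(nu)$ in \eqref{eq:timechange} by $u$. For the momentum, integrate (ii) from the last refreshment, at which the two momenta agree, or from time $0$ if there has been none. Gronwall's inequality now gives
\begin{equation}\label{eq:gronwall}
\delta_n(t)\le\big(\delta_n(0)+\Delta_n(\Lambda T)+\eta_nT\big)e^{LT},\qquad t\le\min(T,\tau_n).
\end{equation}
The right-hand side tends to $0$. As soon as it is less than $1$ we have $\tau_n>T$, since otherwise right-continuity would give $\delta_n(\tau_n)\ge1$. Thus \eqref{eq:gronwall} holds on all of $[0,T]$ for large $n$.
\end{proof}

\begin{rmk}\label{rmk:core}
In \cite{BGZ}, the limit is specified as a Markov process whose generator is given by \eqref{eq:generator} and has $\sC_c^\infty$ as a core. We work with $Y$ itself and need no such hypothesis. When it holds, the two descriptions agree, by the following standard argument. Let $S_t$ be the semigroup of that process and $T_t$ the semigroup of $Y$. As $T_t$ is a contraction, Dynkin's formula $T_tf-f=\int_0^tT_s\sL f\dd s$ extends from the core to the whole domain. For $f$ in the domain, $s\mapsto T_sS_{t-s}f$ then has derivative zero, so $T_tf=S_tf$. The norm may be the supremum norm or that of $L^2(\hat\pi)$, where $\hat\pi$ is the initial law of the limit in Theorem~\ref{thm:lattice} or~\ref{thm:cube}. In the second case $T_t$ is a contraction because $\hat\pi$ is preserved by refreshments and, since $\operatorname{div}(\hat\pi b)=0$, by the flow.
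\end{rmk}

\section{Scaling limit on the lattice}\label{sec:lattice}

Let $\pi\propto e^{-U}$ be a probability density on $\R^d$. Let $\sX^{(n)}:=n^{-1}\Z^d\cap[-R_n,R_n]^d$, and let $\pi^{(n)}$ be the probability distribution on $\sX^{(n)}$ proportional to $\pi$. For nearest neighbours $x,y\in\sX^{(n)}$, set
\[
\bar Q_{x,y}:=G\big(\pi(y)/\pi(x)\big),\qquad\sigma_{x,y}:=n(y-x).
\]
No other transitions are allowed.

\begin{asmp}\label{ass:lattice}
The potential $U$ is $\sC^2$ with bounded second derivatives, $G(1)=1$, $R_n\to\infty$ and $R_n/n\to0$.
\end{asmp}

\begin{theo}\label{thm:lattice}
Under Assumptions~\ref{ass:common} and~\ref{ass:lattice}, let $(X^{(n)},V^{(n)})$ be the discrete Hamiltonian dynamics on $\sX^{(n)}\times\R^d$ with refreshment rate $\gamma/n$, started from $\pi^{(n)}\otimes\rho$. Then $(X^{(n)}_{nt},V^{(n)}_{nt})_{t\ge0}$ converges weakly in the Skorokhod topology to the process $Y$ with $h=1$ and $F=-\nabla U$, started from $\pi\otimes\rho$.

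The same holds for any weakly convergent sequence of initial laws, with $Y$ started from their limit.
\end{theo}

\begin{proof}
The rescaled process has the form (i)--(iii) with $D_n=\sX^{(n)}$. Since $R_n\to\infty$, for large $n$ every point of $D_n$ in a given bounded set has all its $2d$ neighbours in $D_n$. At such a point,
\[
a^\pm_{n,i}(z)=G\big(e^{U(z)-U(z\pm e_i/n)}\big)=1\mp\frac{\partial_iU(z)}{2n}+\sO(n^{-2}),
\]
uniformly on the bounded set. Here we used Taylor's formula and $G'(1)=1/2$, which follows by differentiating \eqref{eq:balance} at $1$. This gives \eqref{eq:rates}, and Proposition~\ref{prop:fluid} proves the second statement.

For the first, we check that $\pi^{(n)}\to\pi$ weakly. Let $[y]_n$ be a point of $n^{-1}\Z^d$ nearest to $y$. As $\nabla U$ grows at most linearly, $|U([y]_n)-U(y)|=\sO((1+R_n)/n)$ is uniformly bounded when $[y]_n\in\sX^{(n)}$. For bounded continuous $\varphi$, dominated convergence therefore gives
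\[
n^{-d}\sum_{x\in\sX^{(n)}}\varphi(x)\pi(x)=\int_{\{[y]_n\in\sX^{(n)}\}}\varphi([y]_n)\,\pi([y]_n)\dd y\to\int\varphi(y)\pi(y)\dd y.
\]
It remains to divide by the same sum for $\varphi=1$.
\end{proof}

\section{Scaling limit on the hypercube}\label{sec:cube}

\subsection{The constrained target}

For $x\in\{0,1\}^{3m}$, let $|x|_2:=\sum_{m<i\le2m}x_i$. The target $\pi^{(3m)}$ is supported on the points whose first $m$ bits are $0$ and whose last $m$ bits are $1$. On this set,
\[
\pi^{(3m)}_x\propto\binom{m}{|x|_2}^{-1},
\]
so $|x|_2$ is uniform on $\{0,\dots,m\}$. Let $N_x^+$ and $N_x^-$ be the sets of points of $\{0,1\}^{3m}$ obtained from $x$ by switching one bit on and off, respectively. The momentum is one-dimensional. For $x$ and $y\in N_x^\pm$ both in the support, set
\[
\bar Q_{x,y}:=\frac1{w_x^\pm}\,G\bigg(\frac{\pi^{(3m)}_y\,w_x^\pm}{\pi^{(3m)}_x\,w_y^\mp}\bigg),\qquad\sigma_{x,y}:=\pm1 .
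\]
No other transitions are allowed. Two choices of weights are considered in \cite{BGZ}, and we attach a function $\alpha$ to each:
\[
\begin{array}{lll}
\text{locally balanced:}&w_x^\pm=3m,&\alpha(s):=s/3;\\[3pt]
\text{stratified:}&w_x^\pm=|N_x^\pm|,&\alpha(s):=s/(1+s).
\end{array}
\]
Define $h(0):=h(1):=0$ and, for $0<z<1$,
\begin{equation}\label{eq:h}
h(z):=\alpha(1-z)\,G\Big(\frac{\alpha(z)}{\alpha(1-z)}\Big).
\end{equation}
This equals $\frac{1-z}{3}G\big(\frac z{1-z}\big)$ in the first case and $\frac{1-z}{2-z}G\big(\frac z{1+z}\frac{2-z}{1-z}\big)$ in the second. The proof below shows that $h$ and $h'$ are Lipschitz on $[0,1]$. We extend each of them to $\R$ by its values at the endpoints. Since $h$ vanishes at $0$ and $1$, the process $Y$ with this $h$ and $F=h'$ does not leave $[0,1]\times\R$.

\subsection{The scaling limit}

\begin{theo}\label{thm:cube}
Under Assumption~\ref{ass:common}, let $(X^{(m)},V^{(m)})$ be the discrete Hamiltonian dynamics on $\{0,1\}^{3m}\times\R$ with either choice of weights and refreshment rate $\gamma/m$, started from $\pi^{(3m)}\otimes\rho$. Then
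\[
Y^{(m)}_t:=\big(m^{-1}|X^{(m)}_{mt}|_2,\,V^{(m)}_{mt}\big),\qquad t\ge0,
\]
converges weakly in the Skorokhod topology to the process $Y$ with $h$ as in \eqref{eq:h} and $F=h'$, started from $\mathcal U([0,1])\otimes\rho$.

The same holds whenever $X^{(m)}_0$ lies in the support of $\pi^{(3m)}$ and $Y^{(m)}_0$ converges in distribution, with $Y$ started from the limiting law.
\end{theo}

\begin{proof}
As $G''$ is bounded, $G$ extends to $[0,\infty)$ with a Lipschitz derivative. As $G$ is bounded, \eqref{eq:balance} gives $G(0)=0$. For $s,t\ge0$ not both zero, define
\begin{equation}\label{eq:Psi}
\Psi(s,t):=
\begin{cases}
\alpha(t)\,G\big(\alpha(s)/\alpha(t)\big)&\text{if }t>0,\\[2pt]
\alpha(s)\,G\big(\alpha(t)/\alpha(s)\big)&\text{if }s>0.
\end{cases}
\end{equation}
By \eqref{eq:balance}, the two formulas agree where both apply. Each has a locally Lipschitz gradient on its own domain, and the two domains form a relatively open cover of the quadrant minus the origin. Hence $\nabla\Psi$ is Lipschitz on the compact convex set $\{s,t\ge0:\ 1\le s+t\le2\}$. Moreover, $\Psi$ vanishes on both axes. In particular, on all of $[0,1]$,
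\[
h(z)=\Psi(z,1-z),\qquad h'(z)=(\partial_s\Psi-\partial_t\Psi)(z,1-z),
\]
and both functions are Lipschitz.

We now compute the rates. Let $x$ be in the support, with $|x|_2=k$ and $z=k/m$. Then $|N_x^+|=2m-k$ and $|N_x^-|=m+k$, so for either choice of weights
\[
\frac{m-k}{w_x^+}=\alpha(1-z),\qquad\frac{k}{w_x^-}=\alpha(z).
\]
There are $m-k$ allowed upward moves, each with target ratio $(k+1)/(m-k)$. For these the argument of $G$ is $\alpha(z+1/m)/\alpha(1-z)$. There are $k$ allowed downward moves, each with target ratio $(m-k+1)/k$. For these it is $\alpha(1-z+1/m)/\alpha(z)$. Summing over the moves, we obtain
\[
a_m^+(z):=\sum_{y\in N_x^+}\bar Q_{x,y}=\Psi\Big(z+\frac1m,\,1-z\Big),\qquad
a_m^-(z):=\sum_{y\in N_x^-}\bar Q_{x,y}=\Psi\Big(z,\,1-z+\frac1m\Big).
\]
These identities include $a_m^+(1)=a_m^-(0)=0$, because $\Psi$ vanishes on the axes. The sums depend on $x$ only through $z$, so $Y^{(m)}$ has the form (i)--(iii) with $d=1$, $n=m$ and $D_m=\{0,1/m,\dots,1\}$. By Taylor's formula,
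\[
a_m^+(z)=h(z)+\frac{\partial_s\Psi(z,1-z)}{m}+\sO(m^{-2}),\qquad
a_m^-(z)=h(z)+\frac{\partial_t\Psi(z,1-z)}{m}+\sO(m^{-2}),
\]
uniformly over $D_m$, endpoints included. This gives \eqref{eq:rates} with $F=h'$, and Proposition~\ref{prop:fluid} proves the second statement. The first follows because the uniform law on $D_m$ converges to $\mathcal U([0,1])$.
\end{proof}

\begin{rmk}
The singular remainders in \cite{BGZ} come from expanding $a_m^+$ with the first formula in \eqref{eq:Psi} and $a_m^-$ with the second. Each formula degenerates at one endpoint, but there the other is regular. The correspondence between solutions of \eqref{eq:balance} and symmetric homogeneous functions $aG(b/a)$ is classical in the theory of means; see, e.g., \cite{KA}.
\end{rmk}

\section{Conclusion}

\subsection{Summary}

Both scaling limits of \cite{BGZ} follow from the estimate \eqref{eq:gronwall} and a Taylor expansion of the rates. Besides stationarity and the core hypothesis, the argument dispenses with the first moment of $\rho$ and, on the lattice, with the separate tail condition on $\pi$ assumed there.

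\subsection{Further directions}

\begin{itemize}
\item Theorem~\ref{thm:cube} allows the start $|X^{(m)}_0|_2=0$, and the limit position then stays at $0$. For every fixed $T$, the total variation distance from equilibrium at time $mT$ therefore tends to $1$ from this start. Jumps are rare near the endpoints, so this does not exclude mixing within $\sO(m)$ jumps. Deciding that question requires estimates beyond the bounded time intervals treated here.
\item A limit on the time scale $m^{3/2}$ is conjectured in \cite{BGZ} for the hypercube with one momentum coordinate per bit. That process is not of the form (i)--(iii) in a fixed dimension, and our argument does not cover it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABKR}
S.~Agrawal, J.~Bierkens, K.~Kamatani and G.~O. Roberts (2025).
Transient regime of piecewise deterministic Monte Carlo algorithms.
arXiv:2509.16062.

\bibitem{AET}
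D.~F. Anderson, B.~Ermentrout and P.~J. Thomas (2015).
Stochastic representations of ion channel kinetics and exact stochastic simulation of neuronal dynamics.
\emph{J. Comput. Neurosci.} \textbf{38}, 67--82.

\bibitem{BGZ}
R.~Barboni, S.~Grazzi and G.~Zanella (2026).
Hamiltonian dynamics for sampling on discrete spaces.
arXiv:2608.17961.

\bibitem{BS}
N.~Bou-Rabee and J.~M. Sanz-Serna (2017).
Randomized Hamiltonian Monte Carlo.
\emph{Ann. Appl. Probab.} \textbf{27}, 2159--2194.

\bibitem{DN}
R.~W.~R. Darling and J.~R. Norris (2008).
Differential equation approximations for Markov chains.
\emph{Probab. Surv.} \textbf{5}, 37--79.

\bibitem{Davis}
M.~H.~A. Davis (1984).
Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{46}, 353--388.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz (1986).
\emph{Markov Processes: Characterization and Convergence}.
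Wiley, New York.

\bibitem{KA}
F.~Kubo and T.~Ando (1980).
Means of positive linear operators.
\emph{Math. Ann.} \textbf{246}, 205--224.

\bibitem{Kurtz}
T.~G. Kurtz (1978).
Strong approximation theorems for density dependent Markov chains.
\emph{Stochastic Process. Appl.} \textbf{6}, 223--240.

\bibitem{PTW}
K.~Pakdaman, M.~Thieullen and G.~Wainrib (2010).
Fluid limit theorems for stochastic hybrid systems with application to neuron models.
\emph{Adv. in Appl. Probab.} \textbf{42}, 761--794.

\bibitem{Zanella}
G.~Zanella (2020).
Informed proposals for local MCMC in discrete spaces.
\emph{J. Amer. Statist. Assoc.} \textbf{115}, 852--865.

\end{thebibliography}

\end{document}
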